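# The Exact Rate of Secure Codes with List Decoding over Large Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Vorobyev and Miao introduced secure codes with list decoding (SCLDs) and bounded their rate for fixed length $n$ and growing alphabet. Their bounds meet only under a divisibility condition on $n$. We determine this rate for every coalition size $t$, every length $n$ and every list size $L\ge t+2$. It equals $\lceil n/(t-1)\rceil/n$ for $t\ge3$ and $\lceil 4n/3\rceil/(2n)$ for $t=2$. For $t\ge4$, list size $t+1$ suffices. For $t=3$ and odd $n\ge5$ the result is new even for separable codes, and it gives the growth exponent of $3$-union-free hypergraphs of every odd uniformity. We also raise the lower bound on the rate of binary $\bar2$-SCLDs with $M$ codewords and list size $\sqrt M$ from $0.44452$ to $0.467$.

**Index Terms:** Secure code, list decoding, separable code, union-free hypergraph, code rate.

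## I. Introduction

In multimedia fingerprinting each user holds a codeword. A copy forged by a coalition reveals, in each position, the set of symbols held by its members. Separable codes [2] are the codes for which this evidence determines any coalition of at most $t$ users. Frameproof codes [3] allow faster tracing but are smaller. Gu, Vorobyev and Miao [1] interpolated between the two by asking that at most $L$ codewords be consistent with the evidence. For fixed length $n$, growing alphabet and $L\ge t+1$, they proved that the rate is at least $2/3$ if $t=2$ and at least $1/(t-1)$ if $t\ge3$ [1, Theorem 5]. This extends Blackburn's bound for separable codes [4].

More is known when the list size is unrestricted. Up to constant factors, a $q$-ary separable code of length $n$ is then the same as an $n$-uniform $t$-union-free hypergraph on $q$ vertices. Frankl and Füredi [5] found the order of magnitude for $t=2$. For $t\ge3$ the upper bound is $O(q^{\lceil n/(t-1)\rceil})$, and Shangguan and Tamo [6] proved the lower bound $\Omega(q^{n/(t-1)})$. Liu, Shangguan and Zhang [7] recently obtained sharp asymptotics for union-free hypergraphs except when $n\in\{t,t+1\}$, when $(t,n)=(4,7)$, or when $t=3$ and $n$ is odd. The exponent for $n=t+1$ comes from frameproof codes. For $n=t\ge4$ it is due to Füredi and Ruszinkó [8], and for $n=t=3$ to Kong, Shangguan and Wang [9]. For $t=3$ and $n=2k-1\ge5$, the best bounds we know of are $\Omega(q^{k-1/2})$ and $O(q^k)$.

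In this paper we determine the rate of SCLDs for all $t$, all $n$ and all $L\ge t+2$, and also for $L=t+1$ when $t\ge4$. The main new case is $t=3$, $n=2k-1$, where we construct $q^{k-o(1)}$ codewords with list size $5$. For $t=2$ we reach the Frankl–Füredi exponent with list size $4$. For $t\ge3$ our codes can be decoded in time polynomial in $\log q$. Finally, we improve the binary bound of [1, Theorem 2] for $t=2$.

Some cases of our formula can also be extracted from earlier constructions. These are the cases with $t\ge3$ and $2n\ge(t+1)\lceil n/(t-1)\rceil$ covered by the locally sparse hypergraphs of [7], the case $n=t\ge4$ from [10], and the case $n=t=3$ from [9].

Our proofs use several earlier ideas. The base code is a Reed–Solomon code restricted by a matrix version of Behrend's sphere condition [11]. Related constructions appear in [12], [13]. The cubic term delayed by one level in Section IV is the device that Kong, Shangguan and Wang [9] used for $k=2$. What lets us treat every $k$ is a rigidity property of the base code (Lemma 5), together with placing the cubic term in a single position. For $t=2$ we combine the polynomial encoding of [5] with the counting by lines of [14], [15].

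The paper is organized as follows. Section II gives the definitions, the main theorem and the upper bounds. Section III constructs the base code and treats $t\ge3$, apart from $t=3$ with $n$ odd. That case occupies Section IV. Sections V and VI treat $t=2$ over large and binary alphabets. Section VII concludes.

## II. Preliminaries

Write $[n]=\{1,\dots,n\}$. An $(n,M,q)$ code is a set of $M$ words of length $n$ over $q$ symbols. Different positions may use different alphabets of size at most $q$. Implied constants depend only on $t$ and $n$, except in Section VI.

### A. Secure codes with list decoding

For a set $\mathcal S$ of words, let $\mathcal S(j)=\{\mathbf c(j):\mathbf c\in\mathcal S\}$ and $\mathrm{desc}(\mathcal S)=(\mathcal S(1),\dots,\mathcal S(n))$. We say that $\mathcal S$ *covers* $\mathbf x$ if $\mathbf x(j)\in\mathcal S(j)$ for all $j$.

**Definition 1** ([1], [2]). A code is *$\bar t$-separable* if distinct sets of at most $t$ codewords have distinct values of $\mathrm{desc}$. It is a *$\bar t$-SCLD with list size $L$* if, in addition, every set of at most $t$ codewords covers at most $L$ codewords, its own members included.

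**Lemma 1.** Suppose that distinct codewords agree in at most $k-1$ positions and $n>(t-1)(k-1)$. Then no set of fewer than $t$ codewords covers a further codeword. If $\mathcal S\ne\mathcal S'$ have size at most $t$ and $\mathrm{desc}(\mathcal S)=\mathrm{desc}(\mathcal S')$, then $|\mathcal S|=|\mathcal S'|=t$.

*Proof.* The first statement follows by counting agreements. For the second, we may assume that $\mathcal S\not\subseteq\mathcal S'$. Then $\mathcal S'$ covers a further codeword, so $|\mathcal S'|=t$. Hence $\mathcal S'\not\subseteq\mathcal S$, and $|\mathcal S|=t$ in the same way. ∎

### B. Code rate

Let $M_{\rm SCLD}(\bar t,n,q;L)$ be the largest size of a $q$-ary $\bar t$-SCLD of length $n$ with list size $L$, and put
$$R_{\rm SCLD}(\bar t,n;L)=\limsup_{q\to\infty}\frac{\log_q M_{\rm SCLD}(\bar t,n,q;L)}{n}.$$
Define $R_{\rm SC}(\bar t,n)$ in the same way for separable codes. Set
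$$\kappa(2,n)=\tfrac12\lceil 4n/3\rceil,\qquad \kappa(t,n)=\lceil n/(t-1)\rceil\quad(t\ge3).$$

**Theorem 1.** Let $t\ge2$ and $n\ge1$. For every $L\ge t+2$,
$$R_{\rm SCLD}(\bar t,n;L)=R_{\rm SC}(\bar t,n)=\frac{\kappa(t,n)}{n}.$$
The same holds for $L=t+1$ if $t\ge4$, or if $t=3$ and $n$ is even.

List size $L=t$ means frameproof, and the rate is then $\lceil n/t\rceil/n$ [16]. So for $t\ge4$ the rate is now known for every list size. Table I compares the exponents.

**Table I.** The exponent $nR$ as $q\to\infty$.

| Parameters | Lower bound in [1] | Exact value (Theorem 1) | List size |
|---|---|---|---|
| $t=2$ | $2n/3$ | $\frac12\lceil4n/3\rceil$ | $L\ge4$ |
| $t=3$, $n=2k-1$ | $k-\frac12$ | $k$ | $L\ge5$ |
| $t=3$, $n=2k$ | $k$ | $k$ | $L\ge4$ |
| $t\ge4$ | $n/(t-1)$ | $\lceil n/(t-1)\rceil$ | $L\ge t+1$ |

The upper bound is known [5], [16]. We include the short argument.

**Lemma 2.** A $\bar t$-separable $(n,M,q)$ code has $M=O(q^{\kappa(t,n)})$.

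*Proof.* For $t\ge3$, split the positions into $t-1$ blocks of size at most $\kappa(t,n)$. Every codeword is the only one with its restriction to some block. Otherwise at most $t-1$ other codewords cover it, and adding it to them does not change $\mathrm{desc}$. Thus $M\le(t-1)q^{\kappa(t,n)}$.

For $t=2$, let $a=\lfloor2n/3\rfloor$. View each codeword as an edge joining its first $a$ symbols to its last $n-a$ symbols. This bipartite graph has no $4$-cycle, so the Kővári–Sós–Turán bound gives $M\le q^a+q^{n-a/2}$. Finally, $a\le n-a/2=\kappa(2,n)$. ∎

When $\kappa(t,n)=1$, the repetition code attains the bound. When $t=2$ and $3\mid n$, the lower bound $2/3$ is [1, Theorem 5]. The other lower bounds in Theorem 1 follow from Theorems 2, 3 and 4 below.

## III. Bounds for $q$-ary SCLDs with $t\ge3$

In this section we construct the base code and prove its rigidity. Throughout, $t\ge3$ and $k=\lceil n/(t-1)\rceil\ge2$, so that $n\ge(t-1)(k-1)+1$. Let $\mathcal P_k$ be the space of complex polynomials of degree less than $k$, and let $\mathbb G=\mathbb Z[\sqrt{-1}]$.

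### A. Evaluation points

For three words of the same length, put
$$\delta(\mathbf x,\mathbf y,\mathbf u)=\sum_j\bigl(3-|\{\mathbf x(j),\mathbf y(j),\mathbf u(j)\}|\bigr).$$
Property (G1) below is the optimal list-of-two decodability of generic Reed–Solomon codes [17].

**Lemma 3.** There are distinct $\lambda_0,\dots,\lambda_n\in\mathbb G$ with the following properties.

- **(G1)** The evaluation vectors at $\lambda_0,\dots,\lambda_n$ of any three distinct members of $\mathcal P_k$ have $\delta\le2k-1$.
- **(G2)** If $a_1,\dots,a_4$ are distinct indices and $b_1,\dots,b_4$ are distinct indices, then the four vectors $(1,\lambda_{a_i},\bar\lambda_{b_i},\lambda_{a_i}\bar\lambda_{b_i})$ are linearly independent.

*Proof.* We show that it suffices to avoid the zeros of finitely many nonzero polynomials in the $\lambda_j$ and $\bar\lambda_j$. Gaussian integers can do this.

The determinant in (G2) is a nonzero polynomial. Indeed, treating $\bar\lambda_{b_i}$ as an independent variable and substituting $\lambda_{a_i}^2$ for it gives a Vandermonde determinant.

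Suppose that (G1) fails, and divide the three pairwise differences by their common roots among the $\lambda_j$. We obtain some $k'\le k$ and nonzero $e_1,e_2,e_3\in\mathcal P_{k'}$ with sum zero. They vanish on disjoint index sets $A_1,A_2,A_3$ with $|A_i|\le k'-1$, which we may shrink so that $\sum|A_i|=2k'$. Hence the map
$$(g_1,g_2,g_3)\longmapsto\sum_i g_i\prod_{a\in A_i}(z-\lambda_a),\qquad \deg g_i<k'-|A_i|,$$
between spaces of dimension $k'$ is singular.

To see that its determinant is a nonzero polynomial, set $\lambda_a=i$ for $a\in A_i$, $i=1,2,3$. A nonzero kernel element gives $e_1+e_2+e_3=0$ with $(z-i)^{|A_i|}$ dividing $e_i$. The three pairwise Wronskians agree up to sign. They have degree at most $2k'-4$ and at least $\sum(|A_i|-1)=2k'-3$ roots, so they vanish. Thus the $e_i$ are multiples of one nonzero polynomial, and at least two of them are nonzero. That polynomial has at least $2k'-(k'-1)$ roots counted with multiplicity, which is impossible. ∎

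Fix such points. A polynomial *vanishes on* $A$ if it vanishes at $\lambda_a$ for all $a\in A$.

**Lemma 4.** Let $A_1,A_2,A_3\subseteq[n]$ be disjoint. Let $e_1,e_2,e_3\in\mathcal P_k$ be nonzero with sum zero, where $e_i$ vanishes on $A_i$. Then $\sum|A_i|\le2k-1$. If equality holds, then $e_i(\lambda_j)\ne0$ for all $j\in\{0,\dots,n\}\setminus A_i$.

*Proof.* Apply (G1) to $0,e_1,-e_2$. Each index in $\bigcup A_i$ contributes at least $1$ to $\delta$, and any additional zero of an $e_i$ contributes $1$ more. ∎

### B. The base code

Let $d$ be large and $N=2^d$. Consider vector polynomials $v(z)=\sum_{s<k}v^{(s)}z^s$ with $v^{(s)}\in\mathbb G^d$, where every entry has real and imaginary parts in $[N]$. There are $N^{2kd}$ of them. Their Hermitian Gram matrices $(\langle v^{(s)},v^{(s')}\rangle)_{s,s'}$ take at most $(4dN^2+1)^{k^2}$ values. Let $\mathcal B$ be a largest class with a common Gram matrix. Then
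$$|\mathcal B|\ge2^{2kd^2-O(d)}.\tag{1}$$

Write $v[j]=v(\lambda_j)$. The entries of $v[j]$ have real and imaginary parts of absolute value at most $KN$, for a constant $K$. The number $G(a,b)=\langle v[a],v[b]\rangle$ is the same for all $v\in\mathcal B$.

Call an ordered partition of $[n]$ into $t$ parts *admissible* if every part has at most $k-1$ elements. For $x,y\in\mathcal B$ and admissible partitions $(A_i)$ and $(B_i)$, consider the condition
$$\langle x[a],y[b]\rangle=G(a,b)\qquad\text{for all } i\in[t],\ a\in A_i,\ b\in B_i.\tag{2}$$
The equation for a pair $(a,b)$ holds whenever some $c\in\mathcal B$ has $c[a]=x[a]$ and $c[b]=y[b]$. In particular, it holds if $x[a]=y[a]$ or $x[b]=y[b]$.

**Lemma 5.** Suppose that $x\ne y$ in $\mathcal B$ satisfy (2). Then:

1. $t=3$ and $n=2k-1$;
2. $x[j]\ne y[j]$ for all $j\in[n]$;
3. $B_i=A_{\pi(i)}$ for a $3$-cycle $\pi$.

*Proof.* Put $w=y-x$. Let $V$ be the dual space of $\mathcal P_k$, and let $\ell_j\in V$ be evaluation at $\lambda_j$. We apply functionals to vector polynomials coordinatewise. Define the sesquilinear form
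$$P(\ell,\ell')=\langle\ell(x),\ell'(w)\rangle.$$
Since $x$ and $y$ have the same Gram matrix,
$$P(\ell,\ell')+\overline{P(\ell',\ell)}=-\langle\ell(w),\ell'(w)\rangle.\tag{3}$$

Let $W\subseteq\mathcal P_k$ be the span of the coordinates of $w$, and let $r=\dim W\ge1$. If $\ell'$ annihilates $W$, then $P(\cdot,\ell')=0$, and (3) gives $P(\ell',\cdot)=0$. So $P$ is a form on the dual space $W^*$. By (3), $P(\ell,\ell)\ne0$ for every nonzero $\ell\in W^*$.

Let $S_i\subseteq W^*$ be spanned by the $\ell_a$ with $a\in A_i$, and let $T_i\subseteq W^*$ be spanned by the $\ell_b$ with $b\in B_i$. Condition (2) says that $P(S_i,T_i)=0$. Hence
$$S_i\cap T_i=0,\qquad \dim S_i+\dim T_i\le r.$$
Any two parts of an admissible partition together contain at least $n-(t-2)(k-1)\ge k$ positions. Therefore
$$S_i+S_{i'}=T_i+T_{i'}=W^*\qquad(i\ne i').$$
Comparing dimensions gives $\dim S_i+\dim S_{i'}=\dim T_i+\dim T_{i'}=r$. As $t\ge3$, every $S_i$ and every $T_i$ has dimension $r/2$, and both sums above are direct.

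Let $W_i$ consist of the members of $W$ that vanish on $A_i$. By duality, $\dim W_i=r/2$ and $W=W_i\oplus W_{i'}$ for $i\ne i'$. So for any three indices, say $1,2,3$, every nonzero $e_1\in W_1$ extends to a relation $e_1+e_2+e_3=0$ with nonzero $e_i\in W_i$. By Lemma 4, any three of the parts $A_i$ contain at most $2k-1$ positions in total. Thus
$$n\le 2k-1+(t-3)(k-1)=(t-1)(k-1)+1.$$
Equality must hold. So any three parts contain exactly $2k-1$ positions, and each remaining part has size $k-1$.

Suppose that $t\ge4$. Then every part has size $k-1$, which forces $k=2$ and $n=t$. Now $A_i=\{a_i\}$ and $B_i=\{b_i\}$, and $P(\ell_a,\ell_b)$ is a fixed linear combination of $1,\lambda_a,\bar\lambda_b,\lambda_a\bar\lambda_b$. It vanishes at the pairs $(a_i,b_i)$, so (G2) gives $P=0$, a contradiction. This proves statement 1.

By the equality case of Lemma 4, no nonzero member of $W_i$ vanishes at a position outside $A_i$. If $\dim W_i\ge2$, we could prescribe such a zero. Hence $r=2$. It also follows that every $\ell_j$ is nonzero on $W$, which is statement 2.

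Now $S_1,S_2,S_3$ are three distinct lines in $W^*$. So the $A_i$ are exactly the classes of positions whose functionals on $W$ are proportional. The same is true of the $B_i$, and therefore $B_i=A_{\pi(i)}$ for a permutation $\pi$. It has no fixed point, because $S_i\cap T_i=0$. ∎

### C. List size $t+1$

**Theorem 2.** If $t\ge4$, or if $t=3$ and $n=2k$, then
$$M_{\rm SCLD}(\bar t,n,q;t+1)\ge q^k\exp\bigl(-O(\sqrt{\log q})\bigr).$$

*Proof.* Take the words $(v[1],\dots,v[n])$ for $v\in\mathcal B$. Distinct words agree in at most $k-1$ positions, so Lemma 1 applies.

Suppose that $c_1,\dots,c_t$ cover two further codewords $x\ne y$. Choose partitions such that $x$ agrees with $c_i$ on $A_i$ and $y$ agrees with $c_i$ on $B_i$. They are admissible and satisfy (2), contrary to Lemma 5. So the list size is at most $t+1$.

By this and Lemma 1, a failure of separability must have the form
$$\mathrm{desc}\{c_1,\dots,c_{t-1},x\}=\mathrm{desc}\{c_1,\dots,c_{t-1},y\},\qquad x\ne y.$$
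Put $A_t=B_t=\{j:x[j]=y[j]\}$. At every other position, each of $x$ and $y$ agrees with one of $c_1,\dots,c_{t-1}$. We again obtain admissible partitions satisfying (2), contrary to Lemma 5.

Each position uses at most $(2KN+1)^{2d}=2^{2d^2+O(d)}$ symbols. Take the largest $d$ for which these fit into $q$ symbols, and apply (1). ∎

## IV. Bounds for $q$-ary $\bar3$-SCLDs of odd length

In this section $t=3$ and $n=2k-1$ with $k\ge2$. Lemma 5 leaves one configuration in the base code, and we remove it with a cubic term.

**Theorem 3.** For every fixed $k\ge2$,
$$M_{\rm SCLD}(\bar3,2k-1,q;5)\ge q^k\exp\bigl(-O((\log q)^{2/3})\bigr).$$

### A. The construction

Choose a prime $p\equiv3\pmod4$ with $2KN<p\le4KN$, which exists for large $d$. Then $\mathbb G/p\mathbb G=\mathbb F_{p^2}$. Identify $(\mathbb G/p\mathbb G)^d$ with the field $\mathbb F=\mathbb F_{p^{2d}}$ by an $\mathbb F_{p^2}$-linear isomorphism, and write a tilde for reduction modulo $p$. For each $j$, reduction is injective on $\{v[j]:v\in\mathcal B\}$.

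**Construction 1.** For $(x_1,\dots,x_d)\in\mathcal B^d$, put $x_0=x_{d+1}=0$ and define a word $\mathbf x$ by
$$\mathbf x(1)=\bigl(\tilde x_h[1]+\tilde x_{h-1}[0]^3\bigr)_{h=1}^{d+1},\qquad \mathbf x(j)=\bigl(x_h[j]\bigr)_{h=1}^{d}\quad(2\le j\le n).$$
The cube is taken in $\mathbb F$. Let $\mathcal D$ be the set of these words. We call $x_h$ *level $h$* of $\mathbf x$.

Since $n-1\ge k$, the word determines its levels. The construction has the following property.

**(O)** If $\mathbf x(j)=\mathbf y(j)$, then $x_h[j]=y_h[j]$ whenever $j\ge2$ or $x_{h-1}=y_{h-1}$.

The *splitting level* of a set of at least two codewords is the first level at which they are not all equal. By (O), every agreement of symbols within the set is inherited at that level.

**Lemma 6.**

1. Distinct words of $\mathcal D$ agree in at most $k-1$ positions.
2. Three distinct words of $\mathcal D$ have $\delta\le2k-1$.
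3. Three distinct words of $\mathcal D$ take three different symbols in some position.

*Proof.* In each part let $h$ be the splitting level of the words in question. Part 1 is immediate.

For part 2, let the words be $\mathbf x,\mathbf y,\mathbf u$. If $x_h,y_h,u_h$ are distinct, apply a linear functional $\mathbb C^d\to\mathbb C$ that keeps them distinct, and use (G1). Otherwise, say $x_h=y_h\ne u_h$. Then $\mathbf u(j)\in\{\mathbf x(j),\mathbf y(j)\}$ in at most $k-1$ positions, and $\mathbf x(j)=\mathbf y(j)$ in at most $k-1$ positions. So $\delta\le2k-2$.

If part 3 fails, partition $[n]$ into $I_1,I_2,I_3$ such that $\mathbf x=\mathbf y$ on $I_1$, $\mathbf x=\mathbf u$ on $I_2$, and $\mathbf y=\mathbf u$ on $I_3$. Each part has size at most $k-1$, so each is nonempty. We have $x_h\ne y_h$, since otherwise $u_h$ would agree with both on $|I_2\cup I_3|\ge k$ positions and all three would be equal. The pair $x_h,y_h$ satisfies (2) for the partitions $(I_2,I_1,I_3)$ and $(I_3,I_2,I_1)$. But $x_h$ and $y_h$ agree on $I_1$, contrary to Lemma 5. ∎

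### B. The list size

**Lemma 7.** No three words of $\mathcal D$ cover three further words of $\mathcal D$.

*Proof.* Suppose that $\mathbf c_1,\mathbf c_2,\mathbf c_3$ cover $\mathbf x_1,\mathbf x_2,\mathbf x_3$, all six being distinct. Denote their levels by $c_{s,h}$ and $x_{i,h}$. For each $i$, fix a partition $A^i=(A^i_1,A^i_2,A^i_3)$ such that $\mathbf x_i$ agrees with $\mathbf c_s$ on $A^i_s$. It is admissible by Lemma 6.

Call a level $h$ *good* for the pair $\mathbf x_i,\mathbf x_{i'}$ if $x_{i,h}\ne x_{i',h}$ and these two polynomials satisfy (2) for $A^i,A^{i'}$. By (O), the equations of (2) with $a,b\ge2$ hold at every level.

**Claim 1.** Some pair has a good level.

First suppose that $\mathbf x_i(1)=\mathbf x_{i'}(1)$ with $i\ne i'$. At the splitting level $h$ of this pair we have $x_{i,h}[1]=x_{i',h}[1]$. So the equations with $a=1$ or $b=1$ hold too, and we contradict statement 2 of Lemma 5. The three first symbols are therefore distinct. We relabel so that $\mathbf x_i(1)=\mathbf c_i(1)$, and hence $1\in A^i_i$.

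Let $h_i$ be the splitting level of $\{\mathbf x_i,\mathbf c_i\}$, and assume that $h_1\le h_2\le h_3$. By (O), $x_{i,h}[1]=c_{i,h}[1]$ for $h\le h_i$. So every level $h\le\min(h_i,h_{i'})$ with $x_{i,h}\ne x_{i',h}$ is good. If there is no such level for any pair, then
$$x_{1,h_1}=x_{2,h_1}=x_{3,h_1}\ne c_{1,h_1},\qquad x_{2,h_2}=x_{3,h_2}\ne c_{2,h_2}.$$
Put $K_s=A^2_s\cup A^3_s$ for $s=1,2$. Note that $1\notin K_1$ and $1\notin A^3_2$. By (O), $c_{s,h_s}$ agrees with $x_{2,h_s}=x_{3,h_s}$ on $K_s$. Hence $|K_1|,|K_2|\le k-1$.

The words $\mathbf x_2,\mathbf x_3,\mathbf c_3$ take one symbol at each position outside $K_1\cup K_2$, and at most two at each position outside $K_1\cap K_2$. Thus
$$\delta(\mathbf x_2,\mathbf x_3,\mathbf c_3)\ge2n-|K_1|-|K_2|\ge2k,$$
contrary to Lemma 6. This proves Claim 1.

From now on, let $h$ be the splitting level of all six words. It is good for every pair $\mathbf x_i,\mathbf x_{i'}$ that differs there.

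**Claim 2.** The polynomials $x_{i,h}$ are not all equal. After reindexing by $\mathbb Z_3$, there is an admissible partition $(A_0,A_1,A_2)$ such that $\mathbf x_i$ agrees with $\mathbf c_s$ on $A_{i+s}$.

Let $\mathbf x_i,\mathbf x_{i'}$ be the pair from Claim 1. By Lemma 5, $A^{i'}$ is a nontrivial cyclic shift of $A^i$, so $|A^i_s\cup A^{i'}_s|\ge k$ for each $s$. If $x_{i,h}=x_{i',h}$, then every $c_{s,h}$ equals this polynomial, and so does level $h$ of the third covered word. This contradicts the choice of $h$.

So $x_{i,h}\ne x_{i',h}$, and the third covered word differs at level $h$ from one of these two. By Lemma 5, its partition is also a cyclic shift of $A^i$. The three partitions are distinct, because each determines its word. They are therefore the three cyclic shifts of one partition. This proves Claim 2.

Let $E_s\subseteq\mathcal P_k$ consist of the polynomials vanishing on $A_s$. These three spaces have total dimension $3k-n=k+1$, so there is a nonzero relation $e_0+e_1+e_2=0$ with $e_s\in E_s$. Any two of the spaces intersect trivially, so all three terms of any nonzero relation are nonzero. By Lemma 4, they are all nonzero at $\lambda_0$. Consequently the space of relations has dimension one.

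Fix a generator with coefficients in $\mathbb G$, depending only on the partition. Put $\varepsilon_s=e_s(\lambda_0)$. These numbers sum to zero. There are finitely many partitions, so for large $d$ each $\varepsilon_s$ is nonzero modulo $p$.

**Claim 3.** There are nonzero $\xi_0,\xi_1,\xi_2\in\mathbb C^d$ with sum zero such that $x_{i,h}-c_{s,h}=e_{i+s}\,\xi_{i-s}$ for all $i,s\in\mathbb Z_3$.

Write $\Delta_{i,s}=x_{i,h}-c_{s,h}$. In the identity
$$\Delta_{i,s}-(\Delta_{i+1,s}+\Delta_{i,s+1})+\Delta_{i+1,s+1}=0,$$
the three terms vanish on $A_{i+s}$, $A_{i+s+1}$ and $A_{i+s+2}$, respectively. Each coordinate of this relation is a multiple of the generator. So for some $\xi_{i,s}\in\mathbb C^d$,
$$\Delta_{i,s}=e_{i+s}\xi_{i,s},\qquad \Delta_{i+1,s}+\Delta_{i,s+1}=-e_{i+s+1}\xi_{i,s},\qquad \Delta_{i+1,s+1}=e_{i+s+2}\xi_{i,s}.$$
The first and third equations show that $\xi_{i,s}$ depends only on $i-s$. The second then shows that the three resulting vectors sum to zero.

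If one of them is zero, then each $x_{i,h}$ equals some $c_{s,h}$. Any two of the $x_{i,h}$ then agree on a part of the partition, and all parts are nonempty. Since two of the $x_{i,h}$ differ, this contradicts statement 2 of Lemma 5. Claim 3 follows.

Now evaluate at $\lambda_0$ and reduce modulo $p$. Put $X_i=\tilde x_{i,h}[0]$ and $Y_s=\tilde c_{s,h}[0]$. The vector $\varepsilon_{i+s}\xi_{i-s}=x_{i,h}[0]-c_{s,h}[0]$ lies in $\mathbb G^d$ and is nonzero, so it remains nonzero modulo $p$. As $\varepsilon_{i+s}$ is invertible modulo $p$, the vector $\xi_{i-s}$ has a nonzero reduction $\eta_{i-s}\in\mathbb F$. Writing $\varepsilon_s$ also for its reduction, we have in $\mathbb F$
$$X_i-Y_s=\varepsilon_{i+s}\eta_{i-s},\qquad \sum_s\varepsilon_s=\sum_s\eta_s=0.\tag{4}$$
These relations imply
$$\sum_iX_i^3-\sum_sY_s^3=3\gamma,\qquad \gamma=\varepsilon_0\varepsilon_1\varepsilon_2\,\eta_0\eta_1\eta_2.\tag{5}$$

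To verify (5), regard $Y_0,\varepsilon_0,\varepsilon_1,\eta_0,\eta_1$ as indeterminates over $\mathbb Z$. Put $X_i=Y_0+\varepsilon_i\eta_i$ and $Y_s=X_0-\varepsilon_s\eta_{-s}$. Then (4) holds identically and the $X_i$ are distinct. Each $X_i$ satisfies $\prod_s(X_i-Y_s)=\gamma$, so $\prod_i(z-X_i)=\prod_s(z-Y_s)-\gamma$. Newton's identities give (5).

Finally, by Claim 2, in every position the symbols of the $\mathbf x_i$ are a permutation of the symbols of the $\mathbf c_s$. The $n-1\ge k$ positions $j\ge2$ therefore give the polynomial identity
$$\sum_i x_{i,h+1}=\sum_s c_{s,h+1},$$
which is trivially true if $h=d$. Summing component $h+1$ of the first symbols now gives $\sum_iX_i^3=\sum_sY_s^3$. This contradicts (5), since $3\gamma\ne0$. ∎

*Proof of Theorem 3.* By Lemmas 1, 6 and 7, at most five codewords are covered by any three or fewer. Suppose that $\mathcal S\ne\mathcal S'$ have size at most $3$ and the same $\mathrm{desc}$. Both have size $3$ by Lemma 1, and they intersect by Lemma 7. There are two cases.

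*Case 1:* $\mathcal S=\{\mathbf c,\mathbf c',\mathbf x\}$ and $\mathcal S'=\{\mathbf c,\mathbf c',\mathbf y\}$. Wherever $\mathbf x(j)\ne\mathbf y(j)$, we have $\{\mathbf x(j),\mathbf y(j)\}=\{\mathbf c(j),\mathbf c'(j)\}$.

*Case 2:* $\mathcal S=\{\mathbf c,\mathbf x,\mathbf x'\}$ and $\mathcal S'=\{\mathbf c,\mathbf y,\mathbf y'\}$, with five distinct words. Wherever $|\mathcal S(j)|=3$, we have $\{\mathbf x(j),\mathbf x'(j)\}=\{\mathbf y(j),\mathbf y'(j)\}$.

So the triple $\mathbf x,\mathbf y,\mathbf c$ in Case 1, or $\mathbf x,\mathbf x',\mathbf y$ in Case 2, takes at most two symbols in every position. This contradicts Lemma 6, and $\mathcal D$ is separable.

Each position uses at most $p^{2d(d+1)}=2^{2d^3+O(d^2)}$ symbols, and $|\mathcal D|=|\mathcal B|^d\ge2^{2kd^3-O(d^2)}$. Take the largest $d$ for which the symbols fit into an alphabet of size $q$. ∎

### C. Remarks

A hypergraph is *$3$-union-free* if distinct sets of at most three edges have distinct unions. Let $U_3(m,r)$ be the largest number of edges in such an $r$-uniform hypergraph on $m$ vertices. The edges $\{(j,\mathbf c(j)):j\in[n]\}$ of a $\bar3$-separable code form one. Theorem 3 and the known upper bound (see [7]) give the following. The case $k=2$ is due to [9].

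**Corollary 1.** For every fixed $k\ge2$,
$$m^k\exp\bigl(-O((\log m)^{2/3})\bigr)\le U_3(m,2k-1)\le O(m^k).$$

The codes also have a fast identifying algorithm. The general algorithm of [1] scans the whole code.

**Corollary 2.** Given the common Gram matrix and a description of $\mathbb F$, the codes of Theorems 2 and 3 identify every coalition of size at most $t$ in time polynomial in $\log q$.

*Proof.* The evidence allows at most $t^k$ choices of symbols in positions $2,\dots,k+1$. For each choice, interpolate, test the resulting polynomials for membership in $\mathcal B$, and compute the codeword. This gives at most $t^k$ candidates, which include the coalition. Test their subsets of size at most $t$ against the evidence. ∎

## V. Bounds for $q$-ary $\bar2$-SCLDs

In this section we attain the exponent of Frankl and Füredi with list size $4$.

**Theorem 4.** If $3\nmid n$, then $M_{\rm SCLD}(\bar2,n,q;4)=\Omega(q^{\kappa(2,n)})$.

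Let $p\in(q/2,q]$ be prime. Choose disjoint sets $Q_1,\dots,Q_n\subseteq\mathbb F_p$ of size $\lfloor p/n\rfloor$. To $\mathbf x\in\mathcal X=Q_1\times\dots\times Q_n$ assign the polynomial $f_{\mathbf x}=\prod_j(z-\mathbf x(j))$. The *rank* of a set of words is the dimension of the span of their polynomials. A set of words is *two-valued* if it takes at most two symbols in each position.

**Lemma 8.**

1. Two-valued sets of at most three words have full rank, and two-valued sets of five words have rank at least $4$.
2. Only $O(p^{2n-1})$ two-valued sets of five words with minimum distance at least $2$ have rank $4$.

*Proof.* Consider a linear dependency whose support takes symbols $a\ne b$ in some position. Each symbol must occur at least twice in the support. Indeed, if $a$ occurs once, then evaluating at $b$ leaves exactly one nonzero term. So every support has at least four words.

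Among five words, some four split as $1+3$ in some position. These four are independent, which proves part 1.

For part 2, there are $O(1)$ ways to fix the pattern of agreements, the support $\mathcal S$ of a dependency, and a position $j$ where $\mathcal S$ takes two symbols $a,b$. Since $|\mathcal S|\le5$, we may assume that $a$ occurs exactly twice. Fix all symbols outside position $j$, in $O(p^{2n-2})$ ways. It suffices to show that $O(p)$ pairs $(a,b)$ give a dependency with support $\mathcal S$.

Delete position $j$. The words remain distinct. Let $\Sigma_a$ and $\Sigma_b$ be the spans of the shortened polynomials of the words of $\mathcal S$ that carried $a$ and $b$, respectively. Part 1 gives $\dim\Sigma_a=2$ and $\dim(\Sigma_a+\Sigma_b)\ge|\mathcal S|-1>\dim\Sigma_b$. Hence $\dim(\Sigma_a\cap\Sigma_b)\le1$. These spaces do not depend on the values of $a$ and $b$.

The dependency reads $(z-a)g=(z-b)g'$ with $0\ne g\in\Sigma_a$ and $g'\in\Sigma_b$. Thus $g(b)=0$. The shortened polynomials do not vanish at $b$, so $b$ determines $g$ up to a scalar. Write $g=(z-b)g_1$. Then $(z-a)g_1\in\Sigma_b$.

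If two values of $a$ work for the same $b$, then $g_1,zg_1\in\Sigma_b$, and so $g\in\Sigma_a\cap\Sigma_b$. In that case $b$ is one of at most $n$ roots of a fixed nonzero polynomial. There are therefore at most $(n+1)p$ pairs $(a,b)$. ∎

*Proof of Theorem 4.* First let $n=3m+1$ with $m\ge1$, so that $\kappa(2,n)=2m+1$. Let $\Lambda$ be a uniformly random linear map from the polynomials of degree at most $n$ to $\mathbb F_p^m$, and put
$$\mathcal C_0=\{\mathbf x\in\mathcal X:\Lambda f_{\mathbf x}=0\}.$$
A set of rank $r$ lies in $\mathcal C_0$ with probability $p^{-mr}$. In particular, $\mathbb E|\mathcal C_0|=\Theta(p^{2m+1})$.

(I) Call a set *bad* if it is a pair at distance $1$, or a two-valued set of five words with minimum distance at least $2$. By Lemma 8, the expected number of bad sets in $\mathcal C_0$ is
$$O\bigl(p^{n+1-2m}+p^{2n-5m}+p^{2n-1-4m}\bigr)=O(p^{2m+1}).$$

(II) Call $\mathbf x$ a *corner* if two distinct pairs in $\mathcal C_0$, one of which contains $\mathbf x$, have the same $\mathrm{desc}$. The four polynomials then have the form
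$$f_{\mathbf x}=FAB,\quad FA'B',\quad FAB',\quad FA'B.$$
Here $A,A'$ are coprime and come from a nonempty set $J$ of positions, and $B,B'$ are coprime and come from a nonempty set $J'$ disjoint from $J$. So $\Lambda$ vanishes on the span of $F\,\Pi\,\Pi'$, where $\Pi=\mathrm{span}(A,A')$ and $\Pi'=\mathrm{span}(B,B')$.

Fix $\mathbf x,J,J'$. There are at most $2p^{|J|-1}$ two-dimensional spaces of polynomials of degree at most $|J|$ that contain $A$. Hence there are $O(p^{n-2})$ choices of $(\Pi,\Pi')$.

If the four polynomials are dependent, then $AB_1=A'B_2$ for some $B_1,B_2\in\Pi'$, not both zero. As $A,A'$ are coprime, $\Pi'=g\Pi$ for a polynomial $g$. As $B,B'$ are coprime, $g$ is constant. So $\Pi=\Pi'=\mathrm{span}(A,B)$, which is a single choice, and the rank is $3$ by Lemma 8. The expected number of corners is therefore
$$O\bigl(p^n(p^{n-2-4m}+p^{-3m})\bigr)=O(p^{2m}).$$

Keep each word of $\mathcal C_0$ independently with a small constant probability $\theta$. Delete all corners and one word from each surviving bad set. The expected number of remaining words is at least $(c\theta-C\theta^2-o(1))p^{2m+1}$ for positive constants $c$ and $C$. This is $\Omega(q^{2m+1})$ for suitable $\theta$. The resulting code has no corners, so it is $\bar2$-separable. It has no two-valued set of five words, so its list size is at most $4$.

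The case $n=1$ is trivial. For $n=3m+2$, apply the result to length $2n=3(2m+1)+1$ over $\lfloor\sqrt q\rfloor$ symbols, and merge the positions in pairs. Covering, or equality of $\mathrm{desc}$, after merging implies the same before merging. So we obtain a $\bar2$-SCLD with list size $4$ and $\Omega(q^{(4m+3)/2})$ words, as required. ∎

This completes the proof of Theorem 1.

## VI. A bound for binary $\bar2$-SCLDs

In this section the alphabet is binary and $n\to\infty$. As in [1], let $R^{(\alpha)}_{\rm SCLD}(\bar2)$ be the largest asymptotic rate of binary $\bar2$-SCLDs with $M$ words and list size $M^\alpha$. It was shown in [1] that $R^{(1/2)}_{\rm SCLD}(\bar2)\ge0.44452$. We improve this by hashing a constant-weight layer into Lindström's code [18]. Let $H_2$ be the binary entropy function.

**Theorem 5.** If $1/2\le\alpha<1$, $0<\rho<1/2$ and $4\rho<(1+\alpha)H_2(\rho)$, then $R^{(\alpha)}_{\rm SCLD}(\bar2)\ge H_2(\rho)/2$. In particular, $\rho=0.35$ gives $R^{(1/2)}_{\rm SCLD}(\bar2)>0.467$.

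*Proof.* Let $S\subseteq\mathbb F_2^n$ consist of the words of weight $\lfloor\rho n\rfloor$. Let $l$ be the least integer with $4^l\ge2|S|$, so that $l=(H_2(\rho)/2+o(1))n$. Put $\Gamma=\{(u,u^3):u\in\mathbb F_{2^l}\}$.

Choose a uniformly random affine map $\Lambda:\mathbb F_2^n\to\mathbb F_{2^l}^2$. Let $\mathcal C$ consist of the $\mathbf x\in S$ whose image lies in $\Gamma$ and is not the image of another word of $S$. By pairwise independence, $\mathbb E|\mathcal C|\ge|S|2^{-l-1}\ge2^l/16$. Fix $\Lambda$ with $|\mathcal C|\ge2^l/16$.

The evidence of a pair determines its sum modulo $2$, and hence the sum of its two images. Two distinct points of $\Gamma$ are determined by their sum [18]. So $\mathcal C$ is $\bar2$-separable.

The Carlitz–Uchiyama bound [19] states that
$$\Bigl|\sum_{u}(-1)^{\mathrm{Tr}(au+bu^3)}\Bigr|\le2^{l/2+1}\qquad\text{for }(a,b)\ne(0,0).$$
Expanding the indicator of an affine subspace $T$ in characters gives $|T\cap\Gamma|\le|T|2^{-l}+2^{l/2+1}$. The binary words covered by a pair in $S$ form an affine subspace with at most $2^{2\rho n}\le2^{(1+\alpha)l}$ points, for large $n$. Since $\Lambda$ is injective on $\mathcal C$, every pair covers at most $3\cdot2^{\alpha l}$ codewords.

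Fix $\theta>0$ with $6\theta\le(\theta/32)^\alpha$, and keep each codeword independently with probability $\theta$. By the Chernoff bound and a union bound over the pairs, with high probability $M\ge\theta2^l/32$ words remain and every pair covers at most $6\theta2^{\alpha l}\le M^\alpha$ of them. This proves the first statement. The second follows from $H_2(0.35)>0.93406$. ∎

## VII. Conclusion

We determined the rate of SCLDs over large alphabets for all list sizes $L\ge t+2$, and for all list sizes when $t\ge4$. In particular, the rate of separable codes is now known for all $t$ and $n$.

Two families with $L=t+1$ remain open. One is $t=2$ with $n\ge4$ and $3\nmid n$. The other is $t=3$ with odd $n\ge3$. For $n=t=3$, list size $4$ forbids the five-edge configuration known as the wicket. Its extremal number in linear triple systems is unknown and is related to a conjecture of Gowers and Long; see [20]. It would also be interesting to know whether the factor $q^{-o(1)}$ in Theorem 3 is necessary.
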